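\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\check R}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{flushleft}
{\bf An elementary proof of the Yang-Baxter equation for Yamane's $R$-matrices}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yamane deformed the $U_q{\rm sl}(2|2)^{(1)}$ $R$-matrices on symmetric and
anti-symmetric tensors by a parameter $x$, and used a centrally extended
quantum superalgebra to show that they satisfy a twisted Yang-Baxter equation.
We prove his theorem in full without any superalgebra. It comes down to one
braid relation, which has to be tested only on tensors with weakly increasing
indices. Just four of these tests involve $x$.
\end{abstract}

\section*{\sf I. INTRODUCTION}

Solutions of the Yang-Baxter equation (YBE), or $R$-matrices, are often found
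as intertwiners for a quantum affine algebra, and the equation is then deduced
from a uniqueness property of intertwiners.$^{1}$ In this way Yamane$^{2}$
obtained, for each $n\ge1$, two solutions $\R^{\pm,(n)}(u,v;x)$ of the twisted YBE
\begin{equation}\label{YBE}
\begin{split}
&(\R(v,w;x)\otimes I)\,(I\otimes\R(u,w;q^nx))\,(\R(u,v;x)\otimes I)\\
&\qquad=(I\otimes\R(u,v;q^nx))\,(\R(u,w;x)\otimes I)\,(I\otimes\R(v,w;q^nx)).
\end{split}
\end{equation}
At $x=0$ they are the symmetric and anti-symmetric fusions of a Perk-Schultz
matrix.$^{3}$ Centrally extended quantum ${\rm sl}(2|2)$ has since been used to
construct $R$-matrices for the deformed Hubbard chain and its bound
states.$^{4-6}$

The only proof of Yamane's theorem that we know in the literature is the
original one. It sets up a Hopf algebra with a non-standard comultiplication,
decomposes a tensor product of its modules, checks an intertwining relation,
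and factorizes the Hecke (anti-)symmetrizers into $R$-matrices. It then lets
$(q,x)\to(1,0)$ and appeals to Sergeev's irreducibility theorem$^{7}$ and to
Jimbo's uniqueness argument.$^{1}$

We need none of these steps. Yamane derives an action of the Hecke algebra from
the YBE, and we go in the opposite direction. The point is that if $T_1$ and
$T_2$ satisfy the same quadratic equation, then {\it the kernel of
$T_1T_2T_1-T_2T_1T_2$ is stable under $T_1$ and $T_2$}. So instead of
multiplying $64\times64$ matrices, it suffices to test the braid relation on
$e_i\otimes e_j\otimes e_k$ with $i\le j\le k$, where it takes a few lines.
Even the YBE for the Perk-Schultz matrix is not assumed. We quote only two
standard facts about the symmetric group, both stated in Section IV.

The rest of the method is classical. The passage from a Hecke operator to an
$R$-matrix is Baxterization.$^{8,9}$ The passage from $n=1$ to general $n$ is
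the fusion argument,$^{8,10,11}$ of which Ref.~12 gives a general account; we
describe the fused spaces as kernels, which avoids the factorization of the
symmetrizers. For $x=0$, the fact that increasing tensors generate the tensor
space is familiar from permutation modules of Hecke algebras,$^{13}$ and our
operator is an instance of the glueing of Hecke operators.$^{14}$

Section II proves the braid relation. Section III deduces (\ref{YBE}) for
$n=1$, and Section IV for every $n$. Our Theorems 1 and 2 are Theorems 1 and 2
of Ref.~2. The Appendix, which the proofs do not use, treats the dependence
on $x$.

\section*{\sf II. A HECKE OPERATOR WITH A PARAMETER}

As in Ref.~2, $q$ is a nonzero complex number that is not a root of unity, and
$x\in\C$ is arbitrary. Let $V=\C^4$ have basis $e_1,\dots,e_4$, and write
$e_{ij}=e_i\otimes e_j$, $e_{ijk}=e_i\otimes e_j\otimes e_k$, and so on. Put
\[
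z:=q^{-1}-q,\qquad \lambda_1=\lambda_2:=q^{-1},\qquad
\lambda_3=\lambda_4:=-q,\qquad \omega:=qe_{34}-e_{43}.
\]
Let $\ve_{ij}:=-1$ if $i,j\ge3$, and $\ve_{ij}:=1$ otherwise. Define
$T=T(x)\in{\rm End}(V\otimes V)$ by
\begin{equation}\label{T}
\begin{aligned}
Te_{ii}&=\lambda_ie_{ii},\\
Te_{ij}&=\ve_{ij}e_{ji}, & Te_{ji}&=\ve_{ij}e_{ij}+ze_{ji}
   \qquad(i<j,\ (i,j)\ne(1,2)),\\
Te_{12}&=e_{21}+zx\,\omega,\quad & Te_{21}&=e_{12}+ze_{21}-qzx\,\omega.
\end{aligned}
\end{equation}
Note that $T\omega=-qe_{43}+e_{34}-ze_{43}=q^{-1}\omega$.

On $V^{\otimes N}$, let $T_r$ ($1\le r<N$) act as $T(q^{r-1}x)$ on the factors
$r,r+1$ and as the identity on the others. Call a basis tensor
$e_{i_1\cdots i_N}$ {\it increasing} if $i_1\le\dots\le i_N$. The {\it degree}
of a basis tensor is the number of its indices that lie in $\{1,2\}$.

\medskip
{\it Lemma 1: A subspace of $V^{\otimes N}$ that contains the increasing
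tensors and is stable under all the $T_r$ is the whole space.}

{\it Proof:} We show that it contains each basis tensor
$\xi=e_{i_1\cdots i_N}$, by induction on the degree and, for fixed degree, on
the number of inversions. If $\xi$ is not increasing, choose $r$ with
$i_r>i_{r+1}$. Exchanging these two indices gives a tensor $\xi'$ of the same
degree with one inversion fewer. By (\ref{T}), $T_r\xi'$ is $\pm\xi$ plus
terms of lower degree. \hfill$\Box$

\medskip
{\it Lemma 2: $T^2=zT+1$, that is, $(T-q^{-1})(T+q)=0$.}

{\it Proof:} The kernel of $T^2-zT-1$ is $T$-stable, so by Lemma 1 it is
enough to test $e_{ij}$ with $i\le j$. For $(i,j)\ne(1,2)$ the relation is read
off from (\ref{T}). Finally,
\[
T^2e_{12}=(e_{12}+ze_{21}-qzx\,\omega)+q^{-1}zx\,\omega=e_{12}+zTe_{12}.
\tag*{$\Box$}
\]

{\it Lemma 3: On $V^{\otimes3}$, the operator $D:=T_1T_2T_1-T_2T_1T_2$ is zero.}

{\it Proof:} By Lemma 2,
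\[
DT_1+T_2D=T_1T_2T_1^2-T_2^2T_1T_2=zD,
\]
and symmetrically $DT_2+T_1D=zD$. Hence $\ker D$ is stable under $T_1$ and
$T_2$, and by Lemma 1 it is enough to show that $D$ kills the increasing
tensors. This is clear for $e_{iii}$. Three types remain.

\smallskip
(a) For $i<j$ we have $De_{iij}=(\lambda_i-T_2)\,T_1T_2e_{iij}$. If
$(i,j)\ne(1,2)$, then $T_1T_2e_{iij}=e_{jii}$, which $\lambda_i-T_2$ kills.
Otherwise, since $\omega\otimes e_1=T_2T_1(e_1\otimes\omega)$,
\begin{align*}
T_1T_2e_{112}&=e_{211}+zx\,\omega\otimes e_1+qzx\,T_1(e_1\otimes\omega)\\
&=e_{211}+zx\,(T_2+q)\,T_1(e_1\otimes\omega).
\end{align*}
By (\ref{T}) and Lemma 2, $q^{-1}-T_2$ kills both terms.

\smallskip
(b) For $i<j$ we have $De_{ijj}=(T_1-\lambda_j)\,T_2T_1e_{ijj}$. If
$(i,j)\ne(1,2)$, then $T_2T_1e_{ijj}=e_{jji}$, which $T_1-\lambda_j$ kills.
Otherwise, since
$T_2(\omega\otimes e_2)=T_1(e_2\otimes\omega)+z\,\omega\otimes e_2$,
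\begin{align*}
T_2T_1e_{122}&=e_{221}+qzx\,e_2\otimes\omega+zx\,T_2(\omega\otimes e_2)\\
&=e_{221}+zx\,(T_1+q)(e_2\otimes\omega)+z^2x\,\omega\otimes e_2.
\end{align*}
By (\ref{T}), Lemma 2 and $T\omega=q^{-1}\omega$, the operator $T_1-q^{-1}$
kills all three terms.

\smallskip
(c) The increasing tensors with distinct indices are $e_{i34}$ ($i=1,2$) and
$e_{12k}$ ($k=3,4$). Both $T_1T_2T_1$ and $T_2T_1T_2$ send $e_{i34}$ to
$-e_{43i}$. For $e_{12k}$ we get
\[
T_1T_2T_1e_{12k}=e_{k21}+zx\,T_1T_2(\omega\otimes e_k),\qquad
T_2T_1T_2e_{12k}=e_{k21}+qzx\,e_k\otimes\omega .
\]
These agree, because
\begin{align*}
T_1T_2(\omega\otimes e_3)&=T_1(-qe_{334}+qze_{343}+qe_{433})
   =q^2e_{334}-qe_{343}=q\,e_3\otimes\omega,\\
T_1T_2(\omega\otimes e_4)&=T_1(-q^2e_{344}+e_{443})
   =q^2e_{434}-qe_{443}=q\,e_4\otimes\omega. \tag*{$\Box$}
\end{align*}

{\it Remark:} Case (c) explains the twist in (\ref{YBE}). If $T_2$ is replaced
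by $I\otimes T(x')$, then $De_{12k}=z(qx-x')\,e_k\otimes\omega$, so the shift
$x'=qx$ is forced.

\section*{\sf III. THE YBE FOR THE VECTOR $R$-MATRIX}

Let $E_{ij}$ be the matrix units of ${\rm End}(V)$. Yamane's $R$-matrix on
$V\otimes V$ is (Ref.~2, Eq.~(3))
\begin{align*}
\R^\Box(u,v;x):={}&(q^2v-u)\sum_{i\le2}E_{ii}\otimes E_{ii}
   +(q^2u-v)\sum_{i\ge3}E_{ii}\otimes E_{ii}\\
&+(q^2-1)\sum_{i<j}(vE_{ii}\otimes E_{jj}+uE_{jj}\otimes E_{ii})
   -q(u-v)\sum_{i\ne j}\ve_{ij}E_{ij}\otimes E_{ji}\\
&+x(q^2-1)(u-v)\,M,
\end{align*}
where $M:=qE_{31}\otimes E_{42}-q^2E_{32}\otimes E_{41}
-E_{41}\otimes E_{32}+qE_{42}\otimes E_{31}$. The operator $M$ sends $e_{12}$
to $\omega$, $e_{21}$ to $-q\omega$, and the other basis tensors to $0$. As
$q^2-1=-qz$, comparison with (\ref{T}) gives
\begin{equation}\label{RT}
\R^\Box(u,v;x)=-q\bigl((u-v)\,T(x)+zv\bigr).
\end{equation}

{\it {\bf Theorem 1:} For all $u,v,w,x\in\C$, equation (\ref{YBE}) holds for
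$\R=\R^\Box$ and $n=1$.}

{\it Proof:} Insert (\ref{RT}) into (\ref{YBE}) and subtract the right side
from the left. The scalar terms and the terms in $T_1T_2$ and $T_2T_1$ cancel.
What remains is
\[
-q^3(u-v)(v-w)\Bigl((u-w)D+zw\bigl[(T_1^2-zT_1)-(T_2^2-zT_2)\bigr]\Bigr),
\]
which vanishes by Lemmas 2 and 3. \hfill$\Box$

\section*{\sf IV. THE YBE FOR THE (ANTI-)SYMMETRIC TENSORS}

Let $\sigma_r=(r,r+1)\in S_N$, and let $\ell(\sigma)$ be the length of
$\sigma$, that is, its number of inversions. We use two standard facts. First,
any two reduced words for $\sigma$ are connected by the moves
$\sigma_r\sigma_{r+1}\sigma_r\leftrightarrow\sigma_{r+1}\sigma_r\sigma_{r+1}$
and $\sigma_r\sigma_s\leftrightarrow\sigma_s\sigma_r$ ($|r-s|\ge2$).$^{15}$
Second, $\sum_{\sigma\in S_N}t^{\ell(\sigma)}=\prod_{k=1}^N(1+t+\dots+t^{k-1})$.

We begin with Yamane's definitions. On $V^{\otimes N}$ put $h_r:=-qT_r$, so
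that $(h_r-q^2)(h_r+1)=0$, and
\[
\R_r(u,v):=(u-v)h_r+(q^2-1)v=uh_r-vq^2h_r^{-1}.
\]
By (\ref{RT}), this is $\R^\Box(u,v;q^{r-1}x)$ acting on the factors $r,r+1$.
For $a\in\C^N$ let $\sigma[a]:=(a_{\sigma^{-1}(1)},\dots,a_{\sigma^{-1}(N)})$.
Define operators $\R(a;x|\sigma)$ by $\R(a;x|1)=I$,
$\R(a;x|\sigma_r)=\R_r(a_r,a_{r+1})$ and
\begin{equation}\label{cocycle}
\R(a;x|\sigma'\sigma)=\R(\sigma[a];x|\sigma')\,\R(a;x|\sigma)
\quad\text{if }\ell(\sigma'\sigma)=\ell(\sigma')+\ell(\sigma).
\end{equation}
Let $h(\sigma)$ be the product of the $h_r$ along a reduced word for $\sigma$.
Neither $\R(a;x|\sigma)$ nor $h(\sigma)$ depends on the reduced word. Indeed,
the first move is Theorem 1 or Lemma 3 with $q^{r-1}x$ in place of $x$, and the
second exchanges operators acting on disjoint factors.

Fix $n\ge1$ and a sign. On $V^{\otimes n}$ put
\[
Y_{+,x}:=\sum_{\sigma\in S_n}h(\sigma),\qquad
Y_{-,x}:=\sum_{\sigma\in S_n}(-q^{-2})^{\ell(\sigma)}h(\sigma),\qquad
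V_{\pm,x}:=Y_{\pm,x}V^{\otimes n}.
\]
Let $c(u):=(q^{\mp2(n-1)}u,\dots,q^{\mp2}u,u)\in\C^n$, and write $\cup$ for
concatenation. Let $\tau\in S_{2n}$ exchange $i$ and $n+i$ for $1\le i\le n$.
Put
\[
F(u,v;x):=\R(c(u)\cup c(v);x|\tau)\in{\rm End}(V^{\otimes 2n}).
\]
Yamane's $\R^{\pm,(n)}(u,v;x)$ is the restriction of $F(u,v;x)$ to
$V_{\pm,x}\otimes V_{\pm,q^nx}$.

\medskip
{\it Lemma 4: $F(u,v;x)$ maps $V_{\pm,x}\otimes V_{\pm,q^nx}$ into itself.}

{\it Proof:} Let $\mu_+:=q^2$ and $\mu_-:=-1$. Pairing $\sigma$ with
$\sigma_r\sigma$ shows that $Y_{+,x}$ has the left factor $1+h_r$ and
$Y_{-,x}$ has the left factor $1-q^{-2}h_r$. Hence
$(h_r-\mu_\pm)Y_{\pm,x}=0$ for $1\le r<n$. Conversely, on the common kernel of
these $h_r-\mu_\pm$, the operator $Y_{\pm,x}$ is the scalar
$\sum_\sigma q^{\pm2\ell(\sigma)}$, which is nonzero because $q$ is not a root
of unity. So $V_{\pm,x}$ is this common kernel, and in $V^{\otimes2n}$
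\begin{equation}\label{ker}
V_{\pm,x}\otimes V_{\pm,q^nx}=\bigcap_{1\le r<2n,\ r\ne n}\ker(h_r-\mu_\pm).
\end{equation}

Let $r$ be one of the indices in (\ref{ker}), and put $s:=\tau(r)$ and
$a:=c(u)\cup c(v)$. Since $\tau(r+1)=s+1$, we have
$\sigma_s\tau=\tau\sigma_r$, and this permutation has length $\ell(\tau)+1$.
Thus (\ref{cocycle}) gives
\[
\R_s(a_r,a_{r+1})\,F(u,v;x)=\R(\sigma_r[a];x|\tau)\,\R_r(a_r,a_{r+1}).
\]
As $a_{r+1}=q^{\pm2}a_r$, we have
$\R_k(a_r,a_{r+1})=(a_r-a_{r+1})(h_k-\mu_\pm)$ for every $k$. Cancelling
$a_r-a_{r+1}$, which is a nonzero polynomial in $u,v$, we obtain
\[
(h_s-\mu_\pm)\,F(u,v;x)=\R(\sigma_r[a];x|\tau)\,(h_r-\mu_\pm)
\]
for all $u,v$. The map $r\mapsto s$ permutes the indices in (\ref{ker}), so the
lemma follows. \hfill$\Box$

\medskip
{\it {\bf Theorem 2:} For every $n\ge1$, either sign, and all $u,v,w,x\in\C$,
equation (\ref{YBE}) holds for $\R=\R^{\pm,(n)}$ on
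$V_{\pm,x}\otimes V_{\pm,q^nx}\otimes V_{\pm,q^{2n}x}$.}

{\it Proof:} Divide $\{1,\dots,3n\}$ into three consecutive blocks of size $n$.
Let $\tau_1,\tau_2\in S_{3n}$ be the copies of $\tau$ on the first two and on
the last two blocks; each has length $n^2$. Both $\tau_1\tau_2\tau_1$ and
$\tau_2\tau_1\tau_2$ equal the permutation $\rho$ that exchanges $i$ and $2n+i$
for $1\le i\le n$, and $\ell(\rho)=3n^2$. We may therefore expand
$\R(c(u)\cup c(v)\cup c(w);x|\rho)$ by (\ref{cocycle}) along either
factorization. Each $\tau_1$ contributes a factor
$F(\cdot,\cdot\,;x)\otimes I$ and each $\tau_2$ a factor
$I\otimes F(\cdot,\cdot\,;q^nx)$, the arguments being the parameters of the two
blocks exchanged. The two expansions are the two sides of (\ref{YBE}) for
$\R=F$. By Lemma 4, every factor preserves
$V_{\pm,x}\otimes V_{\pm,q^nx}\otimes V_{\pm,q^{2n}x}$, and restriction to this
space gives the theorem. \hfill$\Box$

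\section*{\sf APPENDIX: DEPENDENCE ON $x$}

To read (\ref{YBE}) as a dynamical YBE, as in Ref.~2, one needs matrices on a
space independent of $x$. Let
$P_x:=Y_{\pm,x}/\sum_\sigma q^{\pm2\ell(\sigma)}$. By the proof of Lemma 4, it
is a projection onto $V_{\pm,x}$, and it is nonzero because
$e_{3\cdots3}\in V_{+,x}$ and $e_{1\cdots1}\in V_{-,x}$. By (\ref{T}), $P_x$ is
polynomial in $x$, $P_0$ preserves the degree, and $P_x-P_0$ lowers it. Hence
the usual intertwiner of two projections,$^{16}$
\[
G_x:=P_xP_0+(1-P_x)(1-P_0)=1+(P_x-P_0)(2P_0-1),
\]
is unipotent, and its inverse is also polynomial in $x$. Since $G_xP_0=P_xG_x$,
it maps $V_{\pm,0}$ onto $V_{\pm,x}$. Therefore
\[
(G_x\otimes G_{q^nx})^{-1}\,\R^{\pm,(n)}(u,v;x)\,(G_x\otimes G_{q^nx})
\]
acts on the fixed space $V_{\pm,0}\otimes V_{\pm,0}$, is polynomial in $u,v,x$,
and satisfies (\ref{YBE}) by Theorem 2. As $G_0=1$, its value at $x=0$ is the
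fusion of the Perk-Schultz matrix $\R^\Box(u,v;0)$.

\bigskip
\begin{flushleft}
$^{1}$M.~Jimbo, {\it Commun. Math. Phys.} {\bf 102}, 537 (1986).\\
$^{2}$H.~Yamane, {\it A central extension of $U_q{\rm sl}(2|2)^{(1)}$ and
$R$-matrices with a new parameter}, arXiv:math/0304406.\\
$^{3}$J.~H.~H.~Perk and C.~L.~Schultz, {\it Phys. Lett. A} {\bf 84}, 407 (1981).\\
$^{4}$N.~Beisert and P.~Koroteev, {\it Quantum deformations of the
one-dimensional Hubbard model}, arXiv:0802.0777.\\
$^{5}$N.~Beisert, W.~Galleas and T.~Matsumoto, {\it A quantum affine algebra
for the deformed Hubbard chain}, arXiv:1102.5700.\\
$^{6}$M.~de Leeuw, T.~Matsumoto and V.~Regelskis, {\it The bound state S-matrix
of the deformed Hubbard chain}, arXiv:1109.1410.\\
$^{7}$A.~N.~Sergeev, {\it Math. USSR-Sb.} {\bf 51}, 419 (1985).\\
$^{8}$M.~Jimbo, {\it Lett. Math. Phys.} {\bf 11}, 247 (1986).\\
$^{9}$V.~F.~R.~Jones, {\it Int. J. Mod. Phys. B} {\bf 4}, 701 (1990).\\
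$^{10}$P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin,
{\it Lett. Math. Phys.} {\bf 5}, 393 (1981).\\
$^{11}$I.~V.~Cherednik, {\it Sov. Math. Dokl.} {\bf 33}, 507 (1986).\\
$^{12}$L.~Poulain d'Andecy, {\it Fusion formulas and fusion procedure for the
Yang-Baxter equation}, arXiv:1307.6808.\\
$^{13}$R.~Dipper and G.~James, {\it Proc. London Math. Soc.} {\bf 59}, 23 (1989).\\
$^{14}$S.~Majid and M.~Markl, {\it Glueing operation for R-matrices, quantum
groups and link-invariants of Hecke type}, arXiv:hep-th/9308072.\\
$^{15}$H.~Matsumoto, {\it C. R. Acad. Sci. Paris} {\bf 258}, 3419 (1964).\\
$^{16}$T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer,
Berlin, 1966), Chap.~I, \S4.
\end{flushleft}

\end{document}
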